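# The pion decay constant from zero temperature through the chiral transition, with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $O(N)$ linear $\sigma$ model in $D=3+1$ with a lattice cutoff, and define the finite temperature pion decay constant by the response of the free energy to a chiral twist. For every $N\ge2$ and small quartic coupling $\lambda$, we prove that its square equals an explicit resummed one-loop expression up to an error $\lambda^{3/4}$, times logarithms. The bound is uniform in the temperature and includes the critical region. Inside the broken phase the error improves to $\lambda$, times logarithms. The expression joins the law $f_\pi^2-(N-2)T^2/12$ of cool pions to the law $f_\pi^2-(N+2)T^2/12$ of dimensional reduction. The lattice form of the latter is a lower bound at every coupling, and at weak coupling the decay constant is exactly zero slightly beyond the point where this bound vanishes.

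---

Two different $O(N)$ models are in common use for massless two-flavor QCD at finite temperature. Far below the transition, the nonlinear $\sigma$ model gives $f_\pi^2(T)=f_\pi^2-(N-2)T^2/12$ [1,2], and for $N=4$ the terms of order $T^4$ are also known [3,4]. Near the transition, the static modes form a three-dimensional Heisenberg magnet [5]. The decay constant then becomes the spin stiffness of this magnet [6], which has been computed in the loop expansion [7]. Silva Neto [8] connected the two descriptions through the linear $\sigma$ model, by identifying the squared decay constant with the ratio $-\mu_R^2/\lambda_R$ of the parameters of the reduced theory. Without its logarithms, this ratio is

$$f_\pi^2(T,T_0)=f_\pi^2-\frac{N+2}{12}\,(T^2-T_0^2),\tag{1}$$

where $T_0$ is a subtraction point. For $T_0=0$ it is the squared mean field condensate of Ref. [2], which vanishes at the temperature found in Ref. [9].

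These results leave several questions open. The two laws have different coefficients, and (1) depends on an arbitrary $T_0$. None of the expansions comes with an error bound, and the loop expansion fails in the critical region, a difficulty pointed out in Ref. [2]. On the rigorous side, infrared bounds prove symmetry breaking [10], and low temperature expansions of spin correlations have been justified [11–13]. Those expansions hold far from the transition. Moreover, the decay constant is a current correlation function summed over all distances, so it does not follow from expansions at fixed separation. We know of no earlier error bound for it that covers the transition.

In this report we obtain such a bound. The expression we arrive at is what a resummed one-loop calculation suggests. The new result is that it is accurate, nonperturbatively and uniformly in the temperature. We enclose the decay constant between two variational bounds, the upper one in the spirit of Leggett [14], and show that they agree. Fluctuations are controlled by infrared bounds and integration by parts, as in Refs. [11,12], together with the splitting of the Langevin equation used in stochastic quantization [15]. The symmetric phase is treated with the random walk representation [16] and the chessboard estimate [17].

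We set the lattice spacing to one and work on $\Lambda=\mathbb Z_{1/T}\times\mathbb Z_L^3$, with $1/T$ and $L$ even. The field is $\phi=(\sigma,\pi^1,\dots,\pi^{N-1})$, with $N\ge2$, and $\pi$ will stand for $\pi^1$. The action is

$$\mathcal S=\sum_x\Big[\frac12\sum_{\nu=0}^3|\phi_{x+\hat\nu}-\phi_x|^2+U(\phi_x)-h\sigma_x\Big],\qquad U=\frac{\mu^2}{2}\phi^2+\frac\lambda4(\phi^2)^2 .\tag{2}$$

A constant axial gauge field $\alpha$ is introduced by rotating $\phi_{x+\hat1}$ through the angle $\alpha$ in the $(\sigma,\pi)$ plane, in each link term with $\nu=1$. The response of the partition function is

$$\Upsilon=-\frac{\partial_\alpha^2\ln Z|_{\alpha=0}}{|\Lambda|}=\langle\sigma_0\sigma_{\hat1}+\pi_0\pi_{\hat1}\rangle-\frac{\langle J^2\rangle}{|\Lambda|},\qquad J=(\sigma,\nabla\pi).\tag{3}$$

Here $(\nabla\pi)_x=\pi_{x+\hat1}-\pi_{x-\hat1}$, and $(\cdot,\cdot)$ is the sum over sites of the product. This is the helicity modulus [18], that is, the squared static decay constant called $f_s^2$ in Ref. [6]. We also write $M=\langle\sigma\rangle\ge0$.

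We first let $L\to\infty$. We then let $h\downarrow0$ through values at which the infinite volume free energy is differentiable in $h$, which excludes at most countably many. We denote by $f^2(T)$ and $M(T)$ any joint limit point of $\Upsilon$ and $M$. Their values at $T=0$ are any limit points as $T\to0$.

Let $\epsilon_\nu=2-2\cos k_\nu$, $\epsilon=\sum_\nu\epsilon_\nu$ and $\int=T\sum_{k_0}\int d^3k/(2\pi)^3$, over the Brillouin zone. Define

$$G_m=\frac1{\epsilon+m^2},\qquad I(m)=\int G_m,\qquad B(m)=2\int\sin^2k_1\,(G_0-G_m)^2 .\tag{4}$$

The lattice form of (1) is the first of the quantities

$$w=-\frac{\mu^2}{\lambda}-(N+2)I(0),\qquad m_*^2=2\lambda w_+,\qquad \mathcal M^2=w_++3\,[I(0)-I(m_*)],\tag{5}$$

where $w_+=\max(w,0)$.

We will prove three statements. **First**, for all $\lambda>0$, $\mu^2$ and $T$,

$$f^2(T)\ge M^2(T)\ge w .\tag{6}$$

**Second**, there are positive constants $\lambda_0,C,c,K$, depending only on $N$, such that for $\lambda\le\lambda_0$, $|\mu^2|\le1$ and every $T$,

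$$\big|f^2(T)-\mathcal M^2-B(m_*)\big|+\big|M^2(T)-\mathcal M^2\big|\le C\ell^c\delta,\qquad \delta=\min\Big\{\lambda^{3/4},\ \lambda+\frac{\lambda}{w_+}\Big\}.\tag{7}$$

Here $\ell=\ln(1/\lambda)$, and $\delta=\lambda^{3/4}$ if $w\le0$. **Third**, in the same range of parameters,

$$f^2(T)=M(T)=0\qquad\text{if}\quad w\le-K\sqrt\lambda .\tag{8}$$

Throughout the proof $0<h\le\lambda^3$, the constants $C$ and $c$ may change from line to line, and terms that vanish as $L\to\infty$ are omitted. Since $T\sum_{k_0}$ is an average and $\epsilon\ge4\vec k^2/\pi^2$, three-dimensional power counting holds uniformly in $T$. In particular $I(0)\le C$ and $\int G_m^2\le\int G_mG_0\le C/m$. It follows that $|I'|+|B'|\le C$.

We begin with some exact relations. Let $\xi=\phi-\langle\phi\rangle$, let $S_a(k)$ be the Fourier transform of $\langle\xi_{a,0}\xi_{a,x}\rangle$, and let $\|A\|_p=\langle|A_0|^p\rangle^{1/p}$. Gaussian domination [10] states that $\langle e^{(j,\phi)}\rangle\le e^{(j,G_0j)/2}$ whenever $\sum_xj_x=0$. For our choice of $h$, the volume average of $\xi$ tends to zero in every $L^p$, by the differentiability of the free energy (compare Ref. [12]). Hence, for a Fourier multiplier $\mathcal K$,

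$$\|\mathcal K\xi_a\|_p^2\le C_p\int|\mathcal K|^2G_0 .\tag{9}$$

Let $E_a=\partial\mathcal S/\partial\phi_a$ and $m_a^2=\langle\partial_a^2U\rangle$. Integration by parts gives $\langle E_{a,x}F\rangle=\langle\partial F/\partial\phi_{a,x}\rangle$. The spectral density of $E_a$ is therefore $\epsilon+m_a^2$, which shows that $m_a^2>0$. The spectral density of $\eta_a=\xi_a-G_{m_a}E_a$ is $S_a-G_{m_a}$. Together with Gaussian domination, this gives

$$G_{m_a}\le S_a\le G_0,\qquad 0\le d_a\equiv I(0)-\langle\xi_a^2\rangle\le Cm_a .\tag{10}$$

Put $X=M^2-w-3d_\sigma-(N-1)d_\pi$ and $c_3=\langle\xi^2\xi_\sigma\rangle$, where $\xi^2=\sum_a\xi_a^2$. The definitions of the masses and the equation $\langle E_\sigma\rangle=0$ read

$$m_\sigma^2=\lambda(2M^2+X),\qquad m_\pi^2=\lambda(X+2d_\sigma-2d_\pi),\qquad MX=\frac h\lambda-c_3 .\tag{11}$$

The positivity of $m_\pi^2$ gives $M^2\ge w$. This is the familiar argument of Ref. [10].

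By (9) we have $|c_3|\le C$, so the last equation in (11) gives $M^2\le w_++C$. For $|\mu^2|\le1$ this bounds $\lambda M^2$ and $m_\sigma$ by a constant. We define

$$m=\max(m_\sigma,\lambda^{3/4}).$$

Subtracting the first two equations in (11) gives $2\lambda M^2+m_\pi^2\le m_\sigma^2+2\lambda d_\sigma$. Therefore

$$\lambda M^2+m_\pi^2\le Cm^2,\qquad d_a+\int|S_a-G_m|\le Cm .\tag{12}$$

We shall measure the distance from the free propagators by

$$\mathcal D=\int|S_\sigma-G_m|+\int(G_0-S_\pi).$$

To bound $\Upsilon$ from below we need an infrared bound for composite fields. Let $\phi_n$ be the configuration on the slice $x_1=n$. Let $O(\phi,\phi')=-O(\phi',\phi)$ be a real polynomial of degree at most two in two slices, and write $O_n=O(\phi_n,\phi_{n+1})$. We claim that

$$\Big\langle\Big(\sum_nO_n\Big)^2\Big\rangle\le L\langle C_O\rangle,\qquad C_O=-\sum_i\partial_iO\,\partial_i'O-\frac12\sum_{i,j}\partial_i\partial_jO\,\partial_i'\partial_j'O,\tag{13}$$

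where $i,j$ run over the variables of a slice.

To see this, take the normalized coherent states $a_i|\phi\rangle=\phi_i|\phi\rangle$. Their overlap $\langle\phi|\phi'\rangle=e^{-|\phi-\phi'|^2/2}$ is the weight of the links between two slices. If $\mathcal S_\perp$ is the action within a slice, then

$$Z=\mathrm{Tr}\,\mathcal T^L,\qquad \mathcal T=\int d\phi\,e^{-\mathcal S_\perp(\phi)}|\phi\rangle\langle\phi|\ge0 .$$

The normal ordered operator $\hat O={:}O(a^\dagger,a){:}$ is antihermitian. By Wick's theorem, the coherent state matrix elements of $\hat O$ and $\hat O^2$ are the overlap multiplied by $O$ and by $O^2-C_O$. All traces below converge, since $e^{-\mathcal S_\perp}$ has finite moments. For $0<n<L$ we obtain

$$Z\langle O_0O_n\rangle=-\mathrm{Tr}(\hat O\mathcal T^n\hat O^\dagger\mathcal T^{L-n})\le0,\qquad Z\langle O_0^2-C_O\rangle=-\mathrm{Tr}(\hat O\hat O^\dagger\mathcal T^L)\le0 .$$

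Summing over $n$ proves (13).

Let $g$ be a real, even Fourier multiplier on a slice, and choose

$$O=(\xi_\sigma,\pi')-(\pi,\xi_\sigma')+(\xi_\sigma',g\pi')-(\xi_\sigma,g\pi).$$

The terms containing $M$ or $g$ cancel in the sum over slices, so $\sum_nO_n=J$. Furthermore,

$$C_O=(\pi'-g\pi,\pi-g\pi')+(\xi_\sigma'+g\xi_\sigma,\xi_\sigma+g\xi_\sigma')+\mathrm{tr}\,g^2 .$$

Inserting this in (3), we find, at any coupling,

$$\Upsilon\ge M^2+\int\Big\{2g(S_\pi-S_\sigma)-g^2\big[1+\cos k_1\,(S_\pi+S_\sigma)\big]\Big\}.\tag{14}$$

The choice $g=0$ completes the proof of (6).

For a better choice, let $r_m\in(0,1]$ solve $r_m+1/r_m=2+m^2+\sum_{\nu\ne1}\epsilon_\nu$. For $n\ge0$, the $k_1$ average of $G_m\cos nk_1$ is $r_m^{n+1}/(1-r_m^2)$. Take $g=(r_0-r_m)/(1-r_0r_m)$, which lies in $[0,1]$. Replacing $S_\pi$ and $S_\sigma$ by $G_0$ and $G_m$ changes (14) by at most $C\mathcal D$. The $k_1$ average of the integrand then becomes

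$$\frac{(r_0-r_m)^2(1+r_0r_m)}{(1-r_0r_m)(1-r_0^2)(1-r_m^2)}=\sum_{n\ge1}(r_0^n-r_m^n)^2 .$$

By Parseval's identity, this is the $k_1$ average of $2\sin^2k_1(G_0-G_m)^2$. Hence

$$\Upsilon\ge M^2+B(m)-C\mathcal D .\tag{15}$$

For the upper bound we use $\langle J^2\rangle\ge2\langle JY\rangle-\langle Y^2\rangle$, with $Y=(u,E_\sigma)$ and $u=G_m\nabla\pi$. Since $u$ does not depend on $\sigma$, integration by parts gives

$$\langle JY\rangle=\langle(u,\nabla\pi)\rangle,\qquad \langle Y^2\rangle=\langle(u,[-\Delta+\partial_\sigma^2U]u)\rangle ,$$

where $\Delta$ is the lattice Laplacian. Thus

$$\Upsilon\le M^2+\int\cos k_1(S_\sigma+S_\pi)-4\int\sin^2k_1\,G_mS_\pi+\langle u^2(\partial_\sigma^2U-m^2)\rangle .$$

We make the same replacement as before, using $\sin^2k_1\,G_m\le1$ and the identity $\int\cos k_1\,G_m=2\int\sin^2k_1\,G_m^2$. Since $m\ge m_\sigma$, the result is

$$\Upsilon\le M^2+B(m)+C\mathcal D+6\lambda M\langle u^2\xi_\sigma\rangle+\lambda\langle u^2;\xi^2+2\xi_\sigma^2\rangle,\tag{16}$$

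where the semicolon denotes a covariance.

We next estimate the nonlinear fluctuations. We write $A\prec y$ if $\|A\|_p\le C_p\ell^cy$ for every finite $p$, and use the same symbol for numbers. Hölder's inequality allows such bounds to be multiplied.

Decompose each field as $A=\sum_\kappa A_\kappa$, using a smooth dyadic partition of the spatial momenta. The scales are $\kappa=m,2m,4m,\dots$, up to a constant, so their number is $O(\ell)$. The lowest piece contains all $|\vec k|\lesssim m$, and the other pieces have $|\vec k|\sim\kappa$. The kernels of the partition have bounded $\ell^1$ norms. On the piece $\kappa$, the kernels of $\nabla$ and of $e^{s(\Delta-m^2)}$ have $\ell^1$ norms at most $C\kappa$ and $C(1+s\kappa^2)^{-2}$.

Momentum conservation gives the following product rule. A pair $A_{\kappa'}A'_{\kappa''}$ contributes to $(AA')_\kappa$ only if at least one of $\kappa',\kappa''$ is $\gtrsim\kappa$, and only if they are either both $\lesssim\kappa$ or comparable to each other. Only comparable pairs contribute to $\langle AA'\rangle$.

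Realize the measure $e^{-\mathcal S}$ as the stationary solution of the Langevin equation $\partial_\tau\phi=-E+\text{noise}$. Let $\gamma$ be the stationary solution of $\partial_\tau\gamma=(\Delta-m^2)\gamma+\text{noise}$, with the same noise. At each $\tau$, the field $\gamma$ is Gaussian with covariance $G_m$. The difference $\zeta=\xi-\gamma$ satisfies

$$\zeta(\tau)=-\int_0^\infty ds\,e^{s(\Delta-m^2)}R(\tau-s),\qquad R_a=\partial_aU-h\delta_{a\sigma}-m^2\xi_a .\tag{17}$$

Thus a bound on $R_\kappa$, divided by $\kappa^2$, is a bound on $\zeta_\kappa$. We Wick order with respect to the variance of $\gamma$. Since $\langle R_a\rangle=0$,

$$R_a=(b_a-m^2)\xi_a+\lambda M(Q_a-\langle Q_a\rangle)+\lambda(W_a-\langle W_a\rangle).\tag{18}$$

Here $Q_a={:}2\xi_\sigma\xi_a+\delta_{a\sigma}\xi^2{:}$ and $W_a={:}\xi^2\xi_a{:}$. By (12), the coefficient is $b_a=m_a^2+O(\lambda m)$.

Let $\Gamma^n$ denote any Wick polynomial in $\gamma$ that is homogeneous of degree $n\le3$ and has fixed coefficients. The spatial spectral density $\varrho$ of $\gamma$ obeys

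$$\varrho\le\frac{C}{\vec k^2+m^2},\qquad \varrho*\varrho\le\frac{C}{|\vec k|+m},\qquad \varrho*\varrho*\varrho\le C\ell .$$

All $L^p$ norms of Gaussian polynomials of fixed degree are equivalent [19], so $\Gamma^n_\kappa\prec\kappa^{n/2}$. By (9), we also have $\xi_\kappa\prec\kappa^{1/2}$, and hence $\zeta_\kappa\prec\kappa^{1/2}$.

We improve the last bound by iteration. Suppose that, for some $\theta\ge m$ and all $\kappa$,

$$\zeta_\kappa\prec\theta^{3/2}\kappa^{-1}+\lambda\kappa^{-1/2}.\tag{19}$$

This holds for $\theta=\max(1,m)$. Combining it with $\zeta_\kappa\prec\kappa^{1/2}$ gives $\zeta\prec\theta^{1/2}$ and $\zeta_\kappa\prec\theta\kappa^{-1/2}$. In turn $\zeta^2\prec\theta$, $\zeta^3\prec\theta^{3/2}$ and $(\zeta^2)_\kappa\prec\theta^{3/2}\kappa^{-1/2}$. With $\bar\kappa=\max(\kappa,\theta)$, the product rule yields

$$(\Gamma^1\zeta)_\kappa\prec(\bar\kappa\theta)^{1/2},\qquad(\Gamma^2\zeta)_\kappa\prec\bar\kappa\,\theta^{1/2}+\lambda,\qquad(\Gamma^1\zeta^2)_\kappa\prec\bar\kappa^{1/2}\theta .$$

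Expanding $\xi=\gamma+\zeta$, we obtain

$$\big({:}\xi_a\xi_b{:}-{:}\gamma_a\gamma_b{:}\big)_\kappa\prec(\bar\kappa\theta)^{1/2},\qquad\big(W_a-{:}\gamma^2\gamma_a{:}\big)_\kappa\prec\bar\kappa\,\theta^{1/2}+\lambda .\tag{20}$$

The mean of a field is bounded by the norm of its lowest piece. Equations (12), (17) and (18) therefore give

$$\zeta_\kappa\prec\kappa^{-2}\big[m^2\kappa^{1/2}+\lambda^{1/2}m\bar\kappa+\lambda\bar\kappa^{3/2}+\lambda^2\big].\tag{21}$$

Put $\theta'=\max(m,\lambda^{1/8}\theta)$. Since $m\ge\lambda^{3/4}$, we have $\lambda^2\le m^{5/2}$ and $\lambda\le\lambda^{1/4}\theta'$. The second inequality gives $\lambda^{1/2}m\theta+\lambda\theta^{3/2}\le2\theta'^{5/2}$. For $\kappa\ge\theta'$, therefore, (21) implies (19) with $\theta'$ in place of $\theta$. For $\kappa<\theta'$ the same conclusion follows from $\zeta_\kappa\prec\kappa^{1/2}$. After six steps we reach $\theta=m$, and from now on we use (19) and (20) with this value.

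Three consequences will be needed. The first is

$$c_3\prec m^{3/2}.\tag{22}$$

Indeed, $c_3=\langle W_\sigma\rangle$. In its expansion, $\langle\Gamma^3\rangle=0$, while $\langle\Gamma^1\zeta^2\rangle$ and $\langle\zeta^3\rangle$ are $\prec m^{3/2}$. In $\langle\Gamma^2\zeta\rangle$, remove from $\zeta$ the part generated in (17) by $\lambda{:}\gamma^2\gamma_a{:}$. That part is odd in $\gamma$ and does not contribute. By (20), the pieces of the remainder are

$$\prec\kappa^{-2}\big[m^2\kappa^{1/2}+\lambda^{1/2}m\kappa+\lambda\kappa m^{1/2}+\lambda^2\big]\prec m^{3/2}/\kappa .$$

Pairing them with $\Gamma^2_\kappa\prec\kappa$ proves (22).

The second consequence concerns the case $m=m_\sigma$. Then $\eta\equiv\eta_\sigma=-G_mR_\sigma$, and the linear coefficient in (18) is only $O(\lambda m)$. Thus

$$\eta_\kappa\prec\lambda M\kappa^{-1}+\lambda\kappa^{-1/2}+\lambda^2\kappa^{-2}.$$

Integration by parts gives $\langle\xi^2\,G_mE_\sigma\rangle=0$, so $c_3=\langle{:}\xi^2{:}\,\eta\rangle$. Using $({:}\xi^2{:})_\kappa\prec\kappa$ and (12), we find

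$$\int(S_\sigma-G_m)=\langle\eta^2\rangle\prec\lambda,\qquad c_3\prec\lambda(1+M).\tag{23}$$

By (22), the second bound also holds when $m=\lambda^{3/4}$.

The third consequence is

$$\langle u^2;\xi_a^2\rangle\prec1,\qquad\langle u^2\xi_\sigma\rangle\prec m^{-1/2}.\tag{24}$$

To prove it, split $u=u^\gamma+u^\zeta$. We have $u_\kappa,u^\gamma_\kappa\prec\kappa^{-1/2}$ and $u^\zeta_\kappa\prec m\kappa^{-3/2}$. Hence $(u^2)_\kappa\prec(\kappa m)^{-1/2}$, which gives the second bound. For the first, note that $\langle u^2\rangle\langle{:}\xi_a^2{:}\rangle\prec1$. With $\Gamma^2={:}\gamma_a^2{:}$, write

$$\langle u^2{:}\xi_a^2{:}\rangle=\langle u^2({:}\xi_a^2{:}-\Gamma^2)\rangle+\langle(u^\zeta)^2\Gamma^2\rangle+2\langle u^\zeta u^\gamma\Gamma^2\rangle+\langle(u^\gamma)^2\Gamma^2\rangle .$$

The first term is $\prec1$ by (20). So is the second, since $((u^\zeta)^2)_\kappa\prec m^{1/2}\kappa^{-3/2}$. Reflection of $x_1$ gives $\langle u^\gamma\gamma_a\rangle=0$ at coinciding points. The fourth term therefore vanishes, and $u^\gamma\Gamma^2$ is itself a Wick monomial. Its spatial spectral density is at most $C\langle(u^\gamma)^2\rangle\sup(\varrho*\varrho)\le C/m^2$. Thus $(u^\gamma\Gamma^2)_\kappa\prec\kappa^{3/2}/m$, and the third term is also $\prec1$.

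Equations (15), (16) and (24) combine into

$$\Upsilon-M^2-B(m)\prec\mathcal D+\lambda+\lambda M\,|\langle u^2\xi_\sigma\rangle| .\tag{25}$$

We can now treat the ordered region, $M\ge\lambda^{1/4}$. Equations (11) and (23) give $X\prec\lambda(1+1/M)\prec\lambda^{3/4}$. For small $\lambda$ this implies $|X|\le M^2$, and so

$$m=m_\sigma,\qquad\lambda M^2\le m^2\le3\lambda M^2,\qquad m_\pi^2\prec\lambda m .\tag{26}$$

By (10), $d_\pi\prec(\lambda m)^{1/2}$. This is not sufficient for large $M$, and we improve it by a refinement of the Bogoliubov inequality [20].

Let $\vartheta_x=e^{ikx}$, with $0<\epsilon(k)\le m^2$, and let $v=G_m[\Delta,\vartheta]\pi$. Define

$$Y_0=(\vartheta,\sigma E_\pi-\pi E_\sigma)=(\sigma,[\Delta,\vartheta]\pi)+h(\vartheta,\pi),\qquad Y_1=Y_0-(v,E_\sigma).$$

Integration by parts gives $\langle Y_1(\bar\vartheta,\pi)\rangle=M|\Lambda|$. The Schwarz inequality then gives $S_\pi(k)\ge M^2/b(k)$, where $b(k)=\langle|Y_1|^2\rangle/|\Lambda|$. A further integration by parts yields

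$$\begin{aligned}b(k)={}&hM+M^2\epsilon(k)+\sum_\nu\epsilon_\nu(k)\int_p\cos p_\nu\,(S_\sigma+S_\pi)(p)\\&-\int_p[\epsilon(p+k)-\epsilon(p)]^2G_m(p+k)S_\pi(p)+\langle|v|^2(\partial_\sigma^2U-m^2)\rangle .\end{aligned}\tag{27}$$

The two integral terms cancel exactly if both $S_a$ are replaced by $G_m$. This follows from $[\epsilon(p+k)-\epsilon(p)]G_m(p+k)G_m(p)=G_m(p)-G_m(p+k)$ and a shift of $p$. Since $\sqrt\epsilon$ is subadditive, we have

$$[\epsilon(p+k)-\epsilon(p)]^2G_m(p+k)\le5\epsilon(k),\qquad G_m(p+k)\le3G_m(p).$$

By (12), the replacement costs at most $Cm\,\epsilon(k)$. By (9), the same inequalities give $\|v\|_4^2\le C\epsilon(k)/m$.

The field $v$ does not depend on $\sigma$, so $\langle|v|^2\xi_\sigma\rangle=\langle|v|^2\eta\rangle$. The last term of (27) is thus at most $C\epsilon(k)m^{-1}(\lambda M\|\eta\|_2+\lambda)\prec\epsilon(k)\lambda/m$. Altogether, $b(k)\le hM+(M^2+\beta)\epsilon(k)$ with $0\le\beta\prec m+\lambda/m$. Consequently

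$$G_0-S_\pi\le\frac{\beta}{M^2}G_0+G_0-G_{\sqrt{h/M}}\qquad\text{for }\epsilon\le m^2 .$$

For $\epsilon>m^2$ we use instead $G_0-S_\pi\le4m_\pi^2G_m^2$. Integration over the two regions gives

$$d_\pi\le C\Big[\frac{\beta m}{M^2}+\sqrt{\frac hM}+\frac{m_\pi^2}{m}\Big]\prec\lambda+\frac{\lambda}{M^2}.\tag{28}$$

Use $d_\pi\prec(\lambda m)^{1/2}$ when $M\le1$, together with (28) and $M^2\ge w$. This shows that $d_\pi\prec\delta$. Likewise $X\prec\delta$, and (23) gives $\mathcal D\prec\delta$. In (25) we have $\langle u^2\xi_\sigma\rangle=\langle u^2\eta\rangle\prec\lambda^{1/2}/m$, so the last term there is $\prec\lambda$. Recalling the definition of $X$, we arrive at

$$\Upsilon-M^2-B(m)\prec\delta,\qquad M^2-w-3[I(0)-I(m)]\prec\delta .$$

Finally, (11) gives $m^2-2\lambda w\prec\lambda m$. Since $m\ge\lambda^{3/4}$, this implies $w>0$ and $m-m_*\prec\lambda$. The derivatives of $I$ and $B$ are bounded, so (7) follows in the ordered region.

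Consider next the critical region, $M<\lambda^{1/4}$ and $w\ge-K\sqrt\lambda$, where $K$ will be fixed independently below. Here $w<\sqrt\lambda$, so $\delta=\lambda^{3/4}$. Also $m_\sigma^2\le\lambda(3M^2-w)$. It follows that $m$, $m_*$, $d_a$ and $\mathcal D$ are all $O(\lambda^{3/4})$, and (24) and (25) give $\Upsilon-M^2\prec\lambda^{3/4}$.

Now $X\ge M^2-w_+-C\lambda^{3/4}$, while $MX\prec\lambda^{9/8}$ by (11) and (22). There are two possibilities. Either $0\le M^2-w_+\le2C\lambda^{3/4}$, or $(M^2-w_+)^{3/2}\le2MX\prec\lambda^{9/8}$. In both cases $M^2-w_+\prec\lambda^{3/4}$, which proves (7) in this region.

There remains the hot side, $w\le-K\sqrt\lambda$, where (7) is a consequence of (8). Following Ref. [16], write $e^{-U}$ as a Fourier integral of $e^{-b\phi^2/2}$ over the line $\mathrm{Re}\,b=1$. The integral over $\phi$ is then Gaussian, and its determinant and propagator are given by the Feynman–Kac formula.

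Let $\mathbb E$ refer to the walk with generator $\Delta$, started at the origin and run for a time $s$. Let $t_y$ be its local times, and $n_s$ its net number of steps in direction $1$. The twist inserts $\cos\alpha n_s$ in both the closed and the open walks. Differentiating twice and undoing the Fourier integral, we obtain

$$\Upsilon=\int_0^\infty ds\,\mathbb E\Big[n_s^2\Big(\frac{h^2}{2}+\frac{\mathbf 1_{\rm closed}}{s}\Big)z\Big],\qquad M=h\int_0^\infty ds\,\mathbb E z,\tag{29}$$

with

$$z=\Big\langle\exp\Big[-\sum_y(\mu^2t_y+\lambda t_y\phi_y^2+\lambda t_y^2)\Big]\Big\rangle .$$

The chessboard estimate [17] states that $\langle\prod_yF_y(\phi_y)\rangle\le\prod_y\langle\prod_xF_y(\phi_x)\rangle^{1/|\Lambda|}$ for positive functions $F_y$. In our case it gives

$$\big\langle e^{-\lambda\sum_yt_y\phi_y^2}\big\rangle\le\exp\Big[-\lambda\sum_y\int_0^{t_y}\varphi(r)\,dr\Big],$$

where $\varphi(r)$ is $\langle\phi^2\rangle$ at the mass parameter $\mu^2+2\lambda r$.

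The lower bound on $S_a$ in (10) holds for all parameters and all $L$. Also, $G_m$ is convex in $m^2$, and its finite volume sum is at least $I(m)$ by the method of images. Hence $\varphi\ge NI(\bar m)$, where

$$\bar m^2=\frac1N\sum_am_a^2=\mu^2+2\lambda r+\lambda\frac{N+2}{N}\varphi .$$

If $\varphi\le NI(0)$, then $\bar m^2\le\lambda(|w|+2r)$. In every case, therefore, $\varphi(r)\ge NI(0)-C\sqrt\lambda\,(1+|w|+r)$. With $\mathcal I_s=\sum_yt_y^2$ and $\rho=1+\sqrt\lambda$, we conclude that

$$z^\rho\le\exp\Big\{-\lambda\Big[\frac{|w|}{2}-2I(0)-C\sqrt\lambda\Big]s-\lambda(1-C\sqrt\lambda)\,\mathcal I_s\Big\}.\tag{30}$$

Lifting the walk to infinite spatial volume can only decrease $\mathcal I_s$, so we may work there. The return probability satisfies $p_r\le Cr^{-3/2}$, and its integral is $I(0)$. Thus

$$2I(0)s-C\sqrt s\le\mathbb E\,\mathcal I_s=2\int_0^s(s-r)p_r\,dr\le2I(0)s .$$

To bound the variance, cut a walk of duration $2s$ at its midpoint. Then $\mathcal I_{2s}=\mathcal I_s'+\mathcal I_s''+2\sum_yt_y'\,t_y''$, where the two halves, seen from the midpoint, are independent walks. Let $H$ be the position space kernel of $(\epsilon+1/s)^{-1}$. The Markov property gives $\mathbb E\,t_yt_{y'}\le e\,[H(y)+H(y')]H(y-y')$. Hence

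$$\mathbb E\Big(\sum_yt_y'\,t_y''\Big)^2=\sum_{y,y'}(\mathbb E\,t_yt_{y'})^2\le4e^2\Big(\sum_yH(y)^2\Big)^2\le Cs .$$

The standard deviation $\Sigma_s$ of $\mathcal I_s$ therefore obeys $\Sigma_{2s}\le\sqrt2\,\Sigma_s+C\sqrt s$. Since $\Sigma_s\le1$ for $s\le1$, iteration gives $\Sigma_{1/\lambda}^2\le C\ell^2/\lambda$.

Put $\lambda'=\lambda(1-C\sqrt\lambda)$, with the constant of (30). We expand the exponential to second order about the mean, using $\mathcal I\ge0$ to bound the remainder:

$$\mathbb E\,e^{-\lambda'\mathcal I_{1/\lambda}}\le e^{-\lambda'\mathbb E\mathcal I_{1/\lambda}}(1+C\lambda\ell^2)\le e^{-2I(0)+C\sqrt\lambda}.$$

Now $\mathcal I_s$ is at least the sum of the independent contributions of consecutive intervals of duration $1/\lambda$. This cancels the term $2I(0)$ in (30). For $K$ sufficiently large we are left with

$$\mathbb E z^\rho\le Ce^{-\lambda|w|s/4},\tag{31}$$

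uniformly in $L$ and $h$.

A closed walk with $n_s\ne0$ has $|n_s|\ge L$, so $n_s^2\mathbf 1_{\rm closed}\le n_s^4/L^2$. Every positive even moment of $n_s$ is $O(s)$ at small $s$ and grows polynomially at large $s$. Hölder's inequality in (29) then gives $\Upsilon\le C_\lambda(h^2+L^{-2})$ and $M\le C_\lambda h$. This proves (8) and completes the proof of (7).

We now extract the physical content of (7). Let $I_1(m)=\int\cos k_1\,G_m$. The identity used in (16) shows that

$$B(m)=I_1(0)+I_1(m)-\frac{2}{m^2}\int_0^{m^2}I_1(m')\,dm'^2 .$$

The frequency sum gives the thermal part of $I(m)$ as the spatial momentum integral of $[\sinh\omega\,(e^{\omega/T}-1)]^{-1}$, where $4\sinh^2(\omega/2)=m^2+\sum_{\nu\ne0}\epsilon_\nu$. Expanding the lattice dispersion relation, one finds that the thermal parts of $I$ and $I_1$ are both $T^2\iota(m/T)+O(T^4)$, uniformly for bounded $m$. Here

$$\iota(y)=\frac1{2\pi^2}\int_y^\infty\frac{\sqrt{x^2-y^2}}{e^x-1}\,dx .$$

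The vacuum parts vary with $m^2$ at a rate $O(1+|\ln m|)$, and $m_*^2$ changes by $O(\lambda T^2)$ on heating. Their variation is therefore $O(\lambda\ell)$. For $w>0$ we obtain

$$f^2(T)=f^2(0)-T^2\Phi(m_*/T)+O(T^4+\ell^c\delta),\tag{32}$$

$$\Phi(y)=\frac{N-2}{12}+2\iota(y)+\frac4{y^2}\int_0^y\iota(y')\,y'\,dy'.\tag{33}$$

At large $y$ we have $\Phi\simeq(N-2)/12+2\pi^2/(45y^2)$. The first term is the law of cool pions [1,2]. For $N=4$, the second agrees with the real part of the product $f_\pi^tf_\pi^s$ of the two decay constants computed in Ref. [3]. At small $y$ we have $\Phi\simeq(N+2)/12-5y/(6\pi)$. The two laws quoted at the beginning are thus limits of one function. Equation (1) applies when the $\sigma$ meson is light compared with the temperature, and fails when it is heavy.

The error in (7) is small enough to determine the first correction to (1). At fixed $T$, the zero frequency term gives $I(0)-I(m)=Tm/4\pi+O(m^2)$ and $B(m)=Tm/12\pi+O(m^2)$. For fixed $T$ and fixed $w>0$, as $\lambda\to0$,

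$$f^2(T)=w+\frac{5T}{6\pi}\sqrt{2\lambda w}+O(\lambda\ell^c),\qquad M^2(T)=w+\frac{3T}{4\pi}\sqrt{2\lambda w}+O(\lambda\ell^c).\tag{34}$$

The decay constant and the condensate therefore separate at order $\sqrt\lambda$.

The role of $T_0$ also becomes clear. From (5),

$$w(T)=w(T_0)-\frac{N+2}{12}(T^2-T_0^2)+O(T^4+T_0^4).$$

The parameter $f_\pi^2$ in (1) must thus be read as $w(T_0)$. For a given theory, the critical line $T_c^2=12f_\pi^2/(N+2)+T_0^2$ of Ref. [8] then represents a single temperature, expressed in different subtraction schemes.

Equations (6) and (8) locate this temperature without any assumption about the critical fluctuations. For bounded $w(0)$, (7) gives $f^2(0)=w(0)_++O(\lambda^{3/4}\ell^c)$. It follows that

$$\begin{aligned}f^2(T)\ge M^2(T)>0\qquad&\text{if}\quad\frac{N+2}{12}T^2<f^2(0)-C(\sqrt\lambda+T^4),\\ f^2(T)=M^2(T)=0\qquad&\text{if}\quad\frac{N+2}{12}T^2>f^2(0)+C(\sqrt\lambda+T^4).\end{aligned}\tag{35}$$

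In summary, (7) gives the static pion decay constant of the weakly coupled $O(N)$ model with a proved error bound, from the vacuum through the transition and into the symmetric phase. The errors are in lattice units, so the $T^2$ terms are resolved when $\lambda^{3/4}\ell^c\ll T^2\ll1$, and (35) is sharp when $\sqrt\lambda\ll T^2\ll1$. We do not remove the cutoff at fixed $\lambda$. The two-loop terms of Ref. [4] and the critical exponents are beyond our accuracy, and we do not claim that the exponent $3/4$ is optimal. The bounds (6) and (14) need no small parameter, and they remain valid at the strong couplings used in phenomenology.

---

[1] J. Gasser and H. Leutwyler, Phys. Lett. B **184**, 83 (1987).

[2] A. Bochkarev and J. Kapusta, Phys. Rev. D **54**, 4066 (1996), hep-ph/9602405.

[3] R. D. Pisarski and M. Tytgat, Phys. Rev. D **54**, R2989 (1996), hep-ph/9604404.

[4] D. Toublan, Phys. Rev. D **56**, 5629 (1997), hep-ph/9706273.

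[5] R. D. Pisarski and F. Wilczek, Phys. Rev. D **29**, 338 (1984).

[6] D. T. Son and M. A. Stephanov, Phys. Rev. Lett. **88**, 202302 (2002), hep-ph/0111100.

[7] S. S. C. Burnett, M. Strösser and V. Dohm, Nucl. Phys. B **504**, 665 (1997), cond-mat/9703062.

[8] M. B. Silva Neto, *From cool pions to the chiral phase transition*, hep-th/0003088.

[9] L. Dolan and R. Jackiw, Phys. Rev. D **9**, 3320 (1974); S. Weinberg, Phys. Rev. D **9**, 3357 (1974).

[10] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[11] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 281 (1980).

[12] A. Giuliani and S. Ott, *Low temperature asymptotic expansion for classical $O(N)$ vector models*, arXiv:2302.07299.

[13] T. Balaban, Commun. Math. Phys. **167**, 103 (1995).

[14] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

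[15] G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003); M. Gubinelli and M. Hofmanová, Commun. Math. Phys. **384**, 1 (2021).

[16] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

[17] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[18] M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[19] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.

[20] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
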